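\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
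\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\qedsymbol}{Q.E.D.}

\title{Divided powers of derivations and Hasse--Schmidt smoothness\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a commutative $k$-algebra $A$, Narv\'aez Macarro constructed a morphism $\vartheta$ from the divided power algebra of the integrable derivations of $A$ to the graded ring of differential operators. He proved that $\vartheta$ is bijective if $A$ is HS-smooth, that is, if all derivations are integrable and they form a projective module of finite rank. We show that, in positive characteristic: (1) The converse holds for every noetherian $A$ with finitely generated module of differentials, over any base ring. In characteristic zero it fails. (2) For normal varieties over a perfect field which are $\Q$-Gorenstein or of dimension at most three, the surjectivity of $\vartheta$ already implies HS-smoothness. (3) In every characteristic $p>0$ there are singular HS-smooth surfaces, namely cones over suitable smooth plane curves. So the Hasse--Schmidt versions of the Zariski--Lipman and Nakai conjectures are false for every $p$.
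\medskip

\noindent Keywords: integrable derivation, differential operator, divided powers, Cartier operator, Nakai conjecture\\
\noindent {\sc MSC: 13N15, 13N10, 13A35}
\end{abstract}

\section*{Introduction}

On a polynomial ring $A=k[x_1,\dots,x_n]$, the symbols of the Taylor operators $\Delta^{(\alpha)}$ multiply like divided powers of the partial derivatives. Thus the graded ring $\gr\Diff_{A/k}$ of differential operators is the divided power algebra of $\Der_k(A)$. Narv\'aez Macarro \cite{N09} found what remains of this fact for an arbitrary commutative $k$-algebra $A$. There are canonical morphisms of graded algebras
$$\Gamma\IDer_k(A)\xrightarrow{\ \vartheta\ }\gr\Diff_{A/k}\xrightarrow{\ \theta\ }(\Sym\Omega_{A/k})^*_{gr},$$
where $\IDer_k(A)$ is the module of derivations which are integrable in the sense of Hasse--Schmidt, and $\theta$ is injective. His main theorem states that, \emph{if $\Der_k(A)$ is projective of finite rank}, the bijectivity of $\theta$, the bijectivity of $\vartheta$ and the equality $\IDer_k(A)=\Der_k(A)$ are equivalent. Following \cite{N20}, we call $A$ \emph{HS-smooth} over $k$ if $\Der_k(A)$ is projective of finite rank and equal to $\IDer_k(A)$. Smooth algebras are HS-smooth.
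\medskip

This theorem leaves three questions:
\begin{enumerate}
\item[(Q-1)] Does the bijectivity of $\vartheta$ imply by itself that $\Der_k(A)$ is projective?
\item[(Q-2)] Is the surjectivity of $\vartheta$ enough?
\item[(Q-3)] Is an HS-smooth variety over a perfect field necessarily smooth?
\end{enumerate}

In characteristic zero, (Q-3) is the Zariski--Lipman conjecture, and the surjectivity of $\vartheta$ is the hypothesis of Nakai's conjecture as stated in \cite{Si}. A recent preprint \cite{OAI} presents a complex counterexample to the Zariski--Lipman conjecture; we make no use of it. In characteristic $p$, the surface $xy=z^p$ has a free module of derivations \cite{Li}, and further examples are studied in \cite{Gr}. But on that surface $\partial/\partial z$ is not integrable. Matsumura proposed a version of the Zariski--Lipman conjecture for integrable derivations (\cite[p.~241]{Ma}; see also \cite{HK}). Similarly, Ishibashi's extension \cite{Is} of Nakai's conjecture predicts that a variety is smooth if its differential operators are generated by functions and components of Hasse--Schmidt derivations. Traves \cite{Tr} proved this when the normalization is smooth.
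\medskip

Our answers are as follows:
\begin{enumerate}
\item[(A-1)] Let $A$ be noetherian, with $\Omega_{A/k}$ finitely generated and $k$ arbitrary. Then $A$ is HS-smooth if and only if $\vartheta$ is bijective and $\Q\otimes\Der_k(A)$ is projective over $\Q\otimes A$ (theorem \ref{thm:A}). In particular, in positive characteristic,
$$\vartheta\text{ is an isomorphism}\iff A\text{ is HS-smooth}.$$
The condition on $\Q\otimes\Der_k(A)$ cannot be deleted (example \ref{ex:zero}).
\item[(A-2)] Let $A$ be a normal domain of finite type over a perfect field of characteristic $p>0$. If $\vartheta$ is surjective, then $\Der_k(A)$ is free at every $\Q$-Gorenstein point and at every point of codimension at most $3$ (theorem \ref{thm:B}). Without normality, (Q-2) has a negative answer already for surfaces (example \ref{ex:glued}).
\item[(A-3)] The cone over any smooth plane curve of degree $d\geq4$ is HS-smooth if $p$ divides $d$ and, for $p=2$, $4$ divides $d$ (theorem \ref{thm:C}). Hence (Q-3) has a negative answer in every positive characteristic, and the conjectures of Matsumura and Ishibashi fail even for homogeneous isolated hypersurface singularities.
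\end{enumerate}
We do not settle (Q-1) over a field of characteristic zero, nor (Q-2) for normal varieties of dimension at least $4$ which are not $\Q$-Gorenstein.
\medskip

The paper is arranged as follows.

Section 1 fixes the notations and states the results of \cite{N09} that we need.

Section 2 proves (A-1) and (A-2). The first rests on the fact that, in positive residue characteristic, the divided powers of a non-free module tend to have torsion. For the second we view the Cartier operator as a differential operator, whose symbol is a power of a local generator of the anticanonical module.

Section 3 contains the singular HS-smooth algebras, the examples which limit our theorems, and some questions.

\section{Notations and preliminaries}

Rings are commutative, except for rings of operators. We write $\mu(M)$ for the minimal number of generators of a finitely generated module $M$ over a local ring, and $[N]=\{1,\dots,N\}$.

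\subsection{Divided powers}

For a module $M$ over a ring $A$, let $\Gamma M=\bigoplus_N\Gamma^NM$ be its divided power algebra. For $y=(y_1,\dots,y_m)\in M^m$ and $\alpha\in\N^m$, put $\gamma_\alpha(y)=\prod_i\gamma_{\alpha_i}(y_i)$. We use the following standard facts \cite{Ro}, \cite[App.~A]{BO}.
\begin{enumerate}
\item[(i)] $\Gamma$ commutes with base change, and $\Gamma(M\oplus M')=\Gamma M\otimes\Gamma M'$.
\item[(ii)] If the $y_i$ generate $M$ (resp.\ form a basis of $M$), then the $\gamma_\alpha(y)$ generate $\Gamma M$ (resp.\ form a basis of it). One has $\gamma_i(z)\gamma_j(z)=\binom{i+j}{i}\gamma_{i+j}(z)$.
\item[(iii)] For $M'\subset M$, the kernel of $\Gamma M\to\Gamma(M/M')$ is the ideal generated by the $\gamma_i(z)$ with $z\in M'$, $i\geq1$.
\end{enumerate}
Suppose that $A$ has prime characteristic $p$, and let $q=p^e$. Write $F^{e*}M$ for the Frobenius pull-back of $M$ and $z^{[q]}$ for the image of $z\in M$ in it. Over the square-zero extension $A\oplus F^{e*}M$, the series $1+z^{[q]}t^q$ is of exponential type and depends linearly on $z$. The universal property of $\Gamma$ therefore gives a linear map
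\begin{equation}\label{eq:frob}
\Gamma^qM\longrightarrow F^{e*}M,\qquad \gamma_q(z)\mapsto z^{[q]},
\end{equation}
which kills every product of two elements of positive degree.

\subsection{Differential operators and integrable derivations}

Let $A$ be a $k$-algebra. We abbreviate $\Omega=\Omega_{A/k}$ and $T=\Der_k(A)=\Omega^*$. Let $D^N$ be the left $A$-module of $k$-linear differential operators of order $\leq N$, and $\sigma_N:D^N\to\gr^ND=D^N/D^{N-1}$ the symbol map. Recall that $D^N=\Hom_A(\cP^N,A)$, where $\cP^N$ is the module of principal parts \cite[16.8]{EGA}.

A \emph{Hasse--Schmidt derivation} is a $k$-algebra map $a\in A\mapsto\sum_iH_i(a)t^i\in A[[t]]$ with $H_0=\mathrm{Id}$. Then $H_i\in D^i$. The derivations of the form $H_1$ are called \emph{integrable}, and they form the submodule $\IDer_k(A)$ of $T$.

Put $(\Sym\Omega)^*_{gr}=\bigoplus_N(\Sym^N\Omega)^*$. The canonical morphism $\phi:\Gamma T\to(\Sym\Omega)^*_{gr}$ is given, for $\delta\in T^m$ and $|\alpha|=N$, by
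\begin{equation}\label{eq:phi}
\phi(\gamma_\alpha(\delta))(\omega_1\cdots\omega_N)=\sum_c\prod_{j=1}^N\langle\delta_{c(j)},\omega_j\rangle,
\end{equation}
where $c:[N]\to[m]$ runs over the maps with $\sharp c^{-1}(i)=\alpha_i$ for all $i$. It is bijective if $\Omega$ is free of finite rank.

\begin{theorem}[{\cite[2.1.1, 2.1.2, 2.2.5, 2.3.4]{N09}}]\label{thm:N}
There are morphisms of graded $A$-algebras $\theta:\gr D\to(\Sym\Omega)^*_{gr}$ and $\vartheta:\Gamma\IDer_k(A)\to\gr D$, given by
$$\theta(\sigma_N(P))(dx_1\cdots dx_N)=\sum_{L\subset[N]}(-1)^{\sharp L}\Big(\prod_{i\in L}x_i\Big)P\Big(\prod_{i\notin L}x_i\Big)$$
and $\vartheta(\gamma_i(H_1))=\sigma_i(H_i)$. The map $\theta$ is injective, and $\theta\circ\vartheta$ is the composition of $\Gamma\IDer_k(A)\to\Gamma T$ with $\phi$. If $T$ is projective of finite rank, then
$$\theta\text{ is bijective}\iff\vartheta\text{ is bijective}\iff\IDer_k(A)=T.$$
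\end{theorem}

If $\vartheta$ is surjective, its component of degree $1$ shows that $\IDer_k(A)=T$. Hence
\begin{equation}\label{eq:S}
\theta(\gr D)=\phi(\Gamma T).
\end{equation}
If $\vartheta$ is bijective, then in addition $\phi$ is injective.

Suppose that $A$ is noetherian and $\Omega$ is finitely generated. Then each $\cP^N$ is finitely generated, having a finite filtration by quotients of the $\Sym^j\Omega$, and it commutes with localization \cite[16.4]{EGA}. So (\ref{eq:S}) and the injectivity of $\phi$ pass to all localizations of $A$.

\section{Main Results}

\subsection{Torsion in divided power algebras}

That divided powers of non-flat modules can behave badly is known; see the examples in \cite{Lu}. We need a general statement of this kind.

Fix a prime $p$ and an integer $m\geq1$. Put $j=m(p-1)$, and let $p^v$ be the largest power of $p$ dividing $(j+1)!$. For $q=p^e>j+1$ and elements $y_1,\dots,y_m$ of a module, put
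$$u_e=\gamma_{q-p}(y_1)\cdots\gamma_{q-p}(y_m).$$
Note that $j$ and $v$ do not depend on $e$.

\begin{lemma}\label{lem:div}
Let $M$ be a module over a $\Z_{(p)}$-algebra $A$, and let $y_1,\dots,y_m\in M$.
\begin{enumerate}
\item[(a)] If $\sum b_iy_i=0$ with $b_i\in A$, then $p^vb_l^{\,j+1}u_e\in p^e\,\Gamma M$ for each $l$.
\item[(b)] If one of the $y_i$ is a linear combination of the others and $e\geq v$, then $u_e\in p^{e-v}\,\Gamma M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may take $l=1$. For $\beta\in\N^m$ with $|\beta|\leq j+1$, put $w_\beta=\prod_i\gamma_{q-1-\beta_i}(y_i)$. Then $u_e=w_{(p-1,\dots,p-1)}$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\Z^m$. Modulo $q\,\Gamma M$, the product $y_iw_\beta$ equals $-\beta_iw_{\beta-\epsilon_i}$ if $\beta_i>0$, and it vanishes if $\beta_i=0$. For $|\beta|=j$, multiply the relation by $w_{\beta+\epsilon_1}$. This gives
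$$(\beta_1+1)\,b_1w_\beta\equiv-\sum_{i\geq2,\ \beta_i>0}\beta_i\,b_i\,w_{\beta+\epsilon_1-\epsilon_i}\pmod{q\,\Gamma M}.$$
The sum is empty when $\beta_1=j$. By descending induction on $\beta_1$ we get
$$(\beta_1+1)(\beta_1+2)\cdots(j+1)\,b_1^{\,j+1-\beta_1}w_\beta\in q\,\Gamma M\qquad(|\beta|=j).$$
The integer factor divides $(j+1)!$, and (a) follows.

(b) Say $y_1=\sum_{i\geq2}t_iy_i$. By functoriality it suffices to treat the universal case, in which $A=\Z_{(p)}[t_2,\dots,t_m]$ and $M$ is free with basis $y_2,\dots,y_m$. There (a) gives $p^vu_e\in p^e\,\Gamma M$, and $\Gamma M$ has no $p$-torsion.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $(A,\fm)$ be a noetherian local ring of residue characteristic $p>0$, and let $M$ be a finitely generated $A$-module. Assume that:
\begin{enumerate}
\item[(1)] $M[1/p]$ is projective over $A[1/p]$;
\item[(2)] $M_\fp$ is free for every associated prime $\fp$ of $A$;
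\item[(3)] every $\Gamma^NM$ embeds in a free module.
\end{enumerate}
Then $M$ is free.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_m$ be a minimal system of generators of $M$ and $R\subset A^m$ its module of relations. Let $I\subset\fm$ be the ideal generated by the coordinates of the elements of $R$. Suppose that $M$ is not free. Then $I\neq0$, and we can choose $a\in I\setminus\fm I$. For large $e$, put $\alpha=(q-p,\dots,q-p)$ and $N=|\alpha|$, so that $u_e=\gamma_\alpha(y)\in\Gamma^NM$.

Let $Y_1,\dots,Y_m$ be the basis of $A^m$, and let $z\in R$. The coefficient of $\gamma_\alpha(Y)$ in any multiple of $z$ in $\Gamma A^m$ lies in $pI$, because $p$ divides every $\alpha_i$. In a multiple of $\gamma_i(z)$ with $i\geq2$, it lies in $I^2$. By (iii), this coefficient defines a linear map
$$\lambda:\Gamma^NM\longrightarrow A/\fm I,\qquad\lambda(u_e)=1.$$

By (1), the ideal $I[1/p]$ is locally either zero or the unit ideal, so it equals all its powers. The ideal $I$ is generated by finitely many coordinates $b$ of relations, and some power of $I$ lies in the ideal generated by their powers $b^{j+1}$. Hence $p^sa$ lies in the latter ideal for some $s\geq 0$. Put $c=s+v$, which does not depend on $e$. By lemma \ref{lem:div}(a) there is $w\in\Gamma^NM$ with $p^ca\,u_e=p^ew$. So the element
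$$x=a\,u_e-p^{e-c}w$$
is killed by $p^c$.

Choose $t$ such that $p^t$ kills all the $p$-power torsion of $A$, and assume that $e\geq c+t$. Let $\fp$ be an associated prime of $A$. If the free module $M_\fp$ has rank $m$, then $R_\fp=0$, so $a=0$ in $A_\fp$. If its rank is smaller, then some $y_i$ is a combination of the others in $M_\fp$, and lemma \ref{lem:div}(b) applies. In both cases the image of $x$ lies in $p^t\,\Gamma^NM_\fp$. This image is a $p$-power torsion element and $\Gamma^NM_\fp$ is free, so the image is zero. By (3) it follows that $x=0$.

Applying $\lambda$, we obtain $a\in p^{e-c}A+\fm I$ for all large $e$. Krull's intersection theorem gives $a\in\fm I$, a contradiction.
\end{proof}

\subsection{Removing the projectivity hypothesis}

To apply proposition \ref{prop:torsion} to $T$, we must first handle the associated primes. The following argument works in any characteristic.

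\begin{proposition}\label{prop:depth0}
Let $(A,\fm)$ be a noetherian local $k$-algebra of depth $0$, with $\Omega$ finitely generated. If $\phi$ is injective and (\ref{eq:S}) holds, then $T$ is free.
\end{proposition}

\begin{proof}
Write $\Omega=G\oplus\Omega'$, where $G$ is free of rank $r$ and $\Omega'$ has no nonzero free summand. Then $\langle T,\Omega'\rangle\subset\fm$, and $T=G^*\oplus T'$ with $T'=(\Omega')^*$. We show that $T'=0$.

Suppose first that all elements of $T'$ take their values in the nilradical of $A$. By (\ref{eq:phi}), $\phi$ kills the direct summand $\Gamma^NT'$ of $\Gamma^NT$ for large $N$. So $\Gamma^NT'=0$. Then $\Gamma^N(T'/\fm T')=0$, whence $T'=0$.

Otherwise $T'_\fq\neq0$ for some minimal prime $\fq$, and so $\mu(T_\fq)\geq r+1$. We derive a contradiction by estimating $\rho_N=\mu(\cP^N)$ in two ways. The module $D^N=(\cP^N)^*$ embeds in $A^{\rho_N}$, and $\gr D\simeq\Gamma T$. Therefore
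\begin{equation}\label{eq:lower}
\rho_N\cdot\length A_\fq\ \geq\ \sum_{l=0}^N\length\Gamma^lT_\fq\ \geq\ \sum_{l=0}^N\binom{l+r}{r}=\binom{N+r+1}{r+1}.
\end{equation}

Now choose $\varepsilon\neq0$ with $\fm\varepsilon=0$, and $i_0$ with $\varepsilon\notin\fm^{i_0}$. The operators of order $\leq N$ with values in $A\varepsilon$ form an $A/\fm$-vector space $W_N=\Hom_A(\cP^N,A\varepsilon)$ of dimension $\rho_N$. By the formula for $\theta$ and by (\ref{eq:S}), $W_l/W_{l-1}$ embeds in
$$\Hom_A(\Sym^l\Omega,A\varepsilon)\cap\phi(\Gamma^lT).$$
By (\ref{eq:phi}), an element of $\phi(\Gamma^lT)$ maps $\Sym^{l-i}G\otimes\Sym^i\Omega'$ into $\fm^i$. For $i\geq i_0$ we have $A\varepsilon\cap\fm^i=0$. So an element of the above intersection is determined by its restrictions to the summands with $i<i_0$. Summing over $l\leq N$ gives
$$\rho_N\leq\binom{N+r}{r}\sum_{i<i_0}\mu(\Sym^i\Omega').$$
This contradicts (\ref{eq:lower}) for large $N$.
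\end{proof}

\begin{theorem}\label{thm:A}
Let $k$ be any ring and $A$ a noetherian $k$-algebra such that $\Omega_{A/k}$ is finitely generated. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $A$ is HS-smooth over $k$.
\item[(b)] $\vartheta$ is an isomorphism, and $\Q\otimes_\Z\Der_k(A)$ is projective over $\Q\otimes_\Z A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is contained in theorem \ref{thm:N}. Assume (b). Then $\IDer_k(A)=T$, and it remains to show that the finitely generated module $T$ is free at each prime $\fm$.

If the residue characteristic at $\fm$ is zero, then $A_\fm$ is a localization of $\Q\otimes A$ and there is nothing to prove. If it is $p>0$, we apply proposition \ref{prop:torsion} to $T_\fm$. Condition (1) holds because $A_\fm[1/p]=\Q\otimes A_\fm$. Condition (2) follows from proposition \ref{prop:depth0}, applied to the localizations at the associated primes. Condition (3) holds because $\phi$ embeds $\Gamma^NT_\fm$ in the dual of a finitely generated module.
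\end{proof}

\begin{corollary}
Assume in addition that some positive integer is zero in $A$. Then $\vartheta$ is an isomorphism if and only if $A$ is HS-smooth, and in that case $\theta$ is an isomorphism too.
\end{corollary}

\begin{proof}
Here $\Q\otimes A=0$. Apply theorems \ref{thm:A} and \ref{thm:N}.
\end{proof}

\subsection{Cartier operators and the surjectivity of $\vartheta$}

In this section $k$ is a perfect field of characteristic $p>0$, and $A$ is a normal domain essentially of finite type over $k$. Let $K$ be its fraction field, $n$ the transcendence degree of $K$, and $T_K=\Der_k(K)$. The letter $q$ denotes a power $p^e$ with $e\geq1$.

We regard $\gr D$ as a subring of $\gr\Diff_{K/k}=\Gamma_KT_K$. Condition (\ref{eq:S}) then says that $\sigma_N(D^N)$ is the image of $\Gamma^NT$ in $\Gamma^N_KT_K$, for all $N$.

Let $\fd$ be the image of $\bigwedge^nT$ in the line $\bigwedge^nT_K$. For $r\geq1$ consider the submodules
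$$\fd^r\ \subset\ \fd^{(r)}=\bigcap_{\operatorname{ht}\fq=1}\fd^r_\fq\ \subset\ \big(\textstyle\bigwedge^nT_K\big)^{\otimes r}.$$
The $\fd^{(r)}$ are the reflexive powers of the anticanonical module. We call $A_\fp$ \emph{$\Q$-Gorenstein} if $\fd^{(r)}_\fp$ is free for some $r\geq 1$. This $r$ may be divisible by $p$, and $A_\fp$ need not be Cohen--Macaulay.

The operators in the next lemma are classical. What we use is their symbol.

\begin{lemma}\label{lem:cartier}
For each $s\in\fd^{(q-1)}$ there is an operator $\Phi_s\in D^{n(q-1)}$ with the following property. If $\delta_1,\dots,\delta_n$ is a basis of $T_K$ and $s=g\,(\delta_1\wedge\dots\wedge\delta_n)^{q-1}$ with $g\in K$, then
$$\sigma_{n(q-1)}(\Phi_s)=g\,\gamma_{q-1}(\delta_1)\cdots\gamma_{q-1}(\delta_n).$$
\end{lemma}

\begin{proof}
Let $C^e:\Omega^n_{K/k}\to\Omega^n_{K/k}$ be the $e$-th iterate of the Cartier operator \cite[\S1.3]{BK}. It is additive, and $C^e(h^q\eta)=h\,C^e(\eta)$. For any separating transcendence basis $x_1,\dots,x_n$, put $dx=dx_1\wedge\dots\wedge dx_n$ and $\tau=(q-1,\dots,q-1)$. Then, for $0\leq\beta\leq\tau$, the form $C^e(x^\beta dx)$ is $dx$ if $\beta=\tau$ and $0$ otherwise.

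Choose $0\neq\eta\in\Omega^n_{K/k}$ and define
$$\Phi_s(f)=\Big(C^e\big(f\,\langle s,\eta^{q-1}\rangle\,\eta\big)\big/\eta\Big)^q,\qquad f\in K.$$
This does not depend on $\eta$. Take $\eta=dx$, let $\partial_i$ be the basis dual to the $dx_i$, and write $s=g\,(\partial_1\wedge\dots\wedge\partial_n)^{q-1}$. Expanding $gf$ in the basis $\{x^\beta\}_{\beta\leq\tau}$ of $K$ over $K^q$, we find
$$\Phi_s(f)=\Delta^{(\tau)}(gf),$$
where $\Delta^{(\tau)}$ is the Taylor operator attached to $x$. So $\Phi_s$ has order $\leq n(q-1)$ and symbol $g\prod_i\gamma_{q-1}(\partial_i)$.

If $\fq$ has height one, then $A_\fq$ is essentially smooth over $k$. We may choose the $x_i\in A_\fq$ so that the $dx_i$ form a basis of $\Omega_\fq$. Then $g\in A_\fq$, and $\Delta^{(\tau)}$ preserves $A_\fq$ \cite[16.11.2]{EGA}. Hence $\Phi_s$ preserves $A=\bigcap A_\fq$.

Finally, under a change of basis the product $\prod_i\gamma_{q-1}(\delta_i)$ is multiplied by the $(q-1)$-th power of the determinant. This is clear for diagonal matrices. For elementary matrices it follows from
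$$\gamma_i(\delta)\gamma_{q-1}(\delta)=\tbinom{q-1+i}{i}\gamma_{q-1+i}(\delta)=0\qquad(0<i<q).$$
So the formula for the symbol holds in every basis.
\end{proof}

\begin{proposition}\label{prop:val}
Assume (\ref{eq:S}), and let $V$ be a discrete valuation ring of $K$ containing $A$. Then $\fd^{(r)}\subset\fd^rV$ for all $r\geq1$.
\end{proposition}

\begin{proof}
The free $V$-module $TV\subset T_K$ has a basis $\delta_1,\dots,\delta_n$ consisting of elements of $T$. The element $u=\delta_1\wedge\dots\wedge\delta_n\in\fd$ generates $\fd V$. By (\ref{eq:S}), the symbol of any differential operator of $A$ is a $V$-linear combination of the $\gamma_\alpha(\delta)$. Lemma \ref{lem:cartier} therefore gives $\fd^{(q-1)}\subset Vu^{q-1}$.

Let $s=gu^r\in\fd^{(r)}$, and choose $q>r$. Write $q-1=lr+r_0$ with $l\geq1$ and $r_0\geq0$. Then $s^lu^{r_0}=g^lu^{q-1}$ belongs to $\fd^{(q-1)}$. So $g^l\in V$, and hence $g\in V$.
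\end{proof}

Let $\pi:Y\to\Spec A$ be the normalized blow-up of $\fd$. This is the usual way of making a module locally free. The sheaf $\fd\cO_Y$ is invertible and ample, and it is locally generated by an element $\delta_1\wedge\dots\wedge\delta_n$ with $\delta_i\in T$. By Cramer's rule, $\cL=T\cO_Y\subset T_K$ is then locally free with basis $\delta_1,\dots,\delta_n$, and $\det\cL=\fd\cO_Y$. The map $\pi$ is an isomorphism over the locus where $T$ is free, which contains all primes of height $\leq1$.

\begin{corollary}\label{cor:small}
Assume (\ref{eq:S}). Then $\pi$ contracts no divisor.
\end{corollary}

\begin{proof}
Suppose that $E\subset Y$ is a prime divisor whose image has codimension $\geq2$. For large $r$ the sheaf $\fd^r\cO_Y(E)$ is generated by global sections. So it has a section $s\notin\fd^r\cO_{Y,E}$. But $s\in\fd^r_\fq$ for every prime $\fq$ of height one, that is, $s\in\fd^{(r)}$. This contradicts proposition \ref{prop:val}.
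\end{proof}

\begin{lemma}\label{lem:DN}
Assume (\ref{eq:S}). Let $\cD_N$ be the left $\cO_Y$-submodule of the constant sheaf $\Diff_{K/k}$ generated by $D^N$. Then $H^0(Y,\cD_N)=D^N$, and the symbol map gives exact sequences
$$0\to\cD_{N-1}\to\cD_N\to\Gamma^N\cL\to0.$$
\end{lemma}

\begin{proof}
A global section of $\cD_N$ preserves $A_\fq$ for every $\fq$ of height one, so it lies in $D^N$. By (\ref{eq:S}), the image of $\cD_N$ under the symbol map is exactly $\Gamma^N\cL$. The kernel is torsion-free and contains $\cD_{N-1}$. By corollary \ref{cor:small}, the local rings of $Y$ in codimension one are the $A_\fq$, so the kernel agrees with $\cD_{N-1}$ in codimension one. By induction on $N$, starting from $\cD_0=\cO_Y$, the sheaf $\cD_{N-1}$ is locally free. Since $Y$ is normal, it equals the kernel.
\end{proof}

\begin{theorem}\label{thm:B}
Let $A$ be a normal domain essentially of finite type over a perfect field of characteristic $p>0$, and assume that $\vartheta$ is surjective. Then $\Der_k(A)_\fp$ is free in each of the following cases:
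\begin{enumerate}
\item[(a)] $A_\fp$ is $\Q$-Gorenstein;
\item[(b)] $\fp$ has height at most $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only use (\ref{eq:S}), so we may localize. The case of height $\leq1$ is clear.

(a) Assume that $A$ is local and $\fd^{(r)}=As$. Choose a discrete valuation ring $V$ of $K$ dominating $A$, and let $u=\delta_1\wedge\dots\wedge\delta_n$ be as in the proof of proposition \ref{prop:val}. Write $u^r=as$ with $a\in A$. Since $s\in Vu^r$, the element $a$ is a unit in $V$, and hence in $A$. Thus $u$ generates $\fd_\fq$ for every $\fq$ of height one, and the $\delta_i$ form a basis of each such $T_\fq$. As $T$ is reflexive, they form a basis of $T$.

(b) Suppose that $T_\fp$ is not free. Localizing at a minimal prime of the non-free locus contained in $\fp$, we may assume that $(A,\fm)$ is local of dimension $2$ or $3$, and that $T$ is free exactly on the punctured spectrum. Put $m=\mu(T)$.

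The closed fibre of $\pi$ is not finite, since otherwise $\pi$ would be an isomorphism and $T$ would be free. By corollary \ref{cor:small}, its points have codimension $\geq2$ in $Y$. By the dimension formula it therefore has dimension exactly $1$. Consequently, for coherent sheaves on $Y$, the module $H^2$ vanishes and $H^1$ has finite length. Fix an integral curve $Z$ in the closed fibre, with ideal sheaf $\cI$, and a nonzero $a\in A$ which kills $H^1(Y,\cO_Y)$.

Put $\cE_q=F^{e*}\cL$. This sheaf is generated by the $A$-submodule $T_q\subset H^0(Y,\cE_q)$ spanned by the $\delta^{[q]}$, $\delta\in T$, and $T_q$ has at most $m$ generators. We claim that
\begin{equation}\label{eq:conductor}
a\,H^0(Y,\cE_q)\subset T_q\qquad\text{for all }q.
\end{equation}
Let $\cK$ be the kernel of the surjection $\cD_q\to\Gamma^q\cL\to\cE_q$ given by lemma \ref{lem:DN} and (\ref{eq:frob}). The kernel of $\Gamma^q\cL\to\cE_q$ is locally spanned by elements $\gamma_\alpha(\delta)$ with $\delta\in T^n$ and all $\alpha_i<q$. These are symbols of elements of $D^q$. As $\cD_{q-1}$ is generated by global sections, so is $\cK$. Since $H^2$ vanishes, $H^1(Y,\cK)$ is a quotient of a sum of copies of $H^1(Y,\cO_Y)$, and so it is killed by $a$. Hence $aH^0(Y,\cE_q)$ lies in the image of $H^0(Y,\cD_q)=D^q$. By (\ref{eq:S}) and (\ref{eq:frob}) this image is $T_q$, which proves (\ref{eq:conductor}).

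Let $W_q$ be the image of $H^0(Y,\cE_q)$ in $H^0(Z,\cE_q|_Z)$. The sheaf $\cI\cE_q$ is a quotient of $\cI^{\oplus m}$. So the codimension of $W_q$ is at most $m\cdot\length H^1(Y,\cI)$. On the other hand,
$$\chi(Z,\cE_q|_Z)=q\deg(\cL|_Z)+n\,\chi(Z,\cO_Z),$$
and $\deg(\cL|_Z)>0$ because $\det\cL$ is ample. Therefore $\dim W_q\to\infty$ as $q\to\infty$.

Let $\xi$ be the generic point of $Z$ and $\fn$ the maximal ideal of $\cO_{Y,\xi}$. Choose $l$ with $a\notin\fn^l$, and consider the $A$-linear map
$$H^0(Y,\cE_q)\longrightarrow\cE_{q,\xi}/\fn^l\cE_{q,\xi},\qquad z\mapsto az.$$
A section in its kernel has no unit coordinate in the free module $\cE_{q,\xi}$, so it vanishes on $Z$. The image thus has length at least $\dim W_q$. But by (\ref{eq:conductor}) the image is contained in a quotient of $T_q/\fm^lT_q$. So its length is at most $m\cdot\length(A/\fm^l)$, which does not depend on $q$. This is a contradiction.
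\end{proof}

\begin{corollary}\label{cor:B}
Let $A$ be a normal domain of finite type over a perfect field of characteristic $p>0$. Assume that $A$ is $\Q$-Gorenstein or that $\dim A\leq3$. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $\vartheta$ is surjective.
\item[(b)] $\vartheta$ is an isomorphism.
\item[(c)] $A$ is HS-smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:B} gives (a) $\Rightarrow$ (c), and theorem \ref{thm:N} gives (c) $\Rightarrow$ (b). The implication (b) $\Rightarrow$ (a) is trivial.
\end{proof}

\section{Examples and questions}

\subsection{Singular HS-smooth algebras}

We now show that smoothness cannot be added to the list in corollary \ref{cor:B}. Forms of degree divisible by $p$ are a known source of free modules of derivations (compare \cite[Examples 3.13]{MN}), and the point of the next theorem is the integrability. We check it order by order, with obstructions lying in the Tjurina algebra as in \cite[\S3.2]{N09}.

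\begin{theorem}\label{thm:C}
Let $k$ be a perfect field of characteristic $p>0$, and let $f\in R=k[x_1,x_2,x_3]$ be a form of degree $d\geq4$ defining a smooth plane curve. Assume that $p\mid d$, and that $4\mid d$ if $p=2$. Then $A=R/(f)$ is a singular normal domain, $\Der_k(A)$ is free of rank $2$, and every $k$-derivation of $A$ is integrable.
\end{theorem}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$, $f_i=\partial_if$, $\nabla f=(f_1,f_2,f_3)$ and $J=(f_1,f_2,f_3)R$. The ideal $(f)+J$ is primary to the irrelevant ideal. So $A$ is a graded hypersurface of dimension two with an isolated singularity, and hence a normal domain.

\emph{Freeness.} Since $p\mid d$, Euler's formula reads $\sum x_if_i=0$. By the exactness of the Koszul complex, $\nabla f$ is the cross product $x\times a$ for some triple $a=(a_1,a_2,a_3)$ of forms of degree $d-2$. The derivations
$$E=\sum x_i\partial_i,\qquad\delta=\sum a_i\partial_i$$
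kill $f$. On the punctured cone, $T$ is locally free of rank $2$, and $E,\delta$ are independent at every point because $x\times a=\nabla f$ does not vanish there. Since $T$ is reflexive, $E,\delta$ is a basis of $T$.

The substitution $x\mapsto(1+t)x$ integrates $E$. It remains to integrate $\delta$.

\emph{The Tjurina algebra.} The ideal $J$ has height at least $2$, and it is generated by the maximal minors of the matrix with columns $x$ and $a$. By the Hilbert--Burch theorem, the complex
\begin{equation}\label{eq:HB}
0\to R(-d)\oplus R(3-2d)\xrightarrow{(x\ a)}R(1-d)^3\xrightarrow{\nabla f}R\to R/J\to0
\end{equation}
is exact, and $R/J$ is Cohen--Macaulay of dimension one. So $f$ is a nonzerodivisor on $R/J$, and $A/JA$ has Hilbert series
$$\frac{(1-3z^{d-1}+z^d+z^{2d-3})(1-z^d)}{(1-z)^3}.$$
This is a polynomial of degree $3d-6$. Thus $JA$ contains all homogeneous elements of $A$ of degree greater than $3d-6$.

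\emph{The second order.} Let $Q$ be the coefficient of $t^2$ in $f(x+ta)$. We claim that $Q\in J$. From $\delta(\delta f)=0$ we get
\begin{equation}\label{eq:Q}
2Q+\sum_i\delta(a_i)f_i=0,
\end{equation}
which proves the claim for odd $p$.

For $p=2$, let $W$ be the ring of Witt vectors of length two over $k$, and lift $f$ to a form $\tilde f\in W[x]$. Since $4\mid d$, we still have $\sum x_i\tilde f_i=0$. So $\nabla\tilde f=x\times\tilde a$ for a triple $\tilde a$ of forms of degree $d-2$, and we may take $a$ to be its reduction. The identity (\ref{eq:Q}) holds over $W$ for $\tilde f$, $\tilde a$ and the corresponding $\tilde\delta$, $\tilde Q$. Modulo $2$ it says that $\delta(a)=(\delta(a_i))_i$ is a syzygy of $\nabla f$. By (\ref{eq:HB}) we can therefore write
$$\tilde\delta(\tilde a)=g\,x+h\,\tilde a+2w,\qquad g,h\in W[x],\quad w\in W[x]^3.$$
Substituting this in the identity gives $2\big(\tilde Q+\sum w_i\tilde f_i\big)=0$. As $W$ is flat over $\Z/4$, the expression in parentheses vanishes modulo $2$. So $Q\in J$.

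\emph{The integral.} We construct triples $\xi_i\in A^3$, homogeneous of degree $1+i(d-3)$, such that $\xi_0=x$, $\xi_1=a$ and
$$f(\xi_0+\xi_1t+\dots+\xi_lt^l)\equiv0\pmod{t^{l+1}}\quad\text{in }A[t]$$
for every $l$. This holds for $l=1$. Let $l\geq2$ and suppose that $\xi_0,\dots,\xi_{l-1}$ have been found. The coefficient $c_l$ of $t^l$ in $f(\sum_{i<l}\xi_it^i)$ is homogeneous of degree $d+l(d-3)$, and we need $\xi_l$ with $c_l+\nabla f\cdot\xi_l=0$. Such a triple exists, of the required degree, as soon as $c_l\in JA$.

For $l=2$ we have $c_2=Q\in JA$. For $l\geq3$ the degree of $c_l$ is at least $4d-9$, which exceeds $3d-6$ because $d\geq4$. So $c_l\in JA$ in all cases. The substitution $x\mapsto\sum_i\xi_it^i$ is a Hasse--Schmidt derivation of $A$ whose first component is $\delta$.
\end{proof}

\begin{corollary}
Over every perfect field of positive characteristic there is a singular normal surface whose module of integrable derivations is free, and whose ring of differential operators is generated by functions and components of Hasse--Schmidt derivations.
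\end{corollary}

\begin{proof}
Take $d$ as in theorem \ref{thm:C} and
$$f=x_1^d+x_1x_2^{d-1}+x_2x_3^{d-1}.$$
Then $f_1=x_2^{d-1}$ and $f_2=x_3^{d-1}-x_1x_2^{d-2}$, so $f,f_1,f_2$ vanish simultaneously only at the origin. Thus $A=R/(f)$ is HS-smooth, with $\delta=x_3^{d-2}\partial_1+x_2^{d-2}\partial_3$. Let $H$ and $H'$ be integrals of $E$ and $\delta$. By theorem \ref{thm:N}, the symbols of the operators $H_i\circ H'_j$ form an $A$-basis of $\gr D$. So these operators form an $A$-basis of $\Diff_{A/k}$.
\end{proof}

\subsection{The remaining hypotheses}

\begin{example}\label{ex:zero}
\emph{In characteristic zero, $\vartheta$ can be bijective while $\Der_k(A)$ is not projective.} Let $A=\Q[x_1,x_2,x_3]$ and $k=\Q[x_1^2+x_2^2+x_3^2]$. Then $\Omega=A^3/Ax$. The module $T$ is the module of syzygies of $x$, which by the Koszul complex is again isomorphic to $A^3/Ax$. It has rank $2$ and needs three generators at the origin, so it is not projective.

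The algebra
$$S=\Gamma T=\Sym T=A[y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3)$$
is a domain on which $x_1,x_2$ is a regular sequence. So $S=S_{x_1}\cap S_{x_2}$. The map $\phi$ has torsion-free target, and it becomes bijective after inverting $x_1$ or $x_2$, since $\Omega$ then becomes free. Hence $\phi$ is bijective. All derivations are integrable because $\Q\subset A$, so $\phi=\theta\circ\vartheta$. As $\theta$ is injective, $\vartheta$ is bijective.
\end{example}

\begin{example}\label{ex:glued}
\emph{Theorem \ref{thm:B} fails for reduced surfaces.} Let $A$ be as in theorem \ref{thm:C}, with irrelevant ideal $\fm$, and glue two copies of the cone at the vertex:
$$B=\{(g,h)\in A\times A\mid g\equiv h\bmod\fm\}.$$
A differential operator of $B$ extends to the total ring of fractions, where it commutes with the two idempotents. Since both projections $B\to A$ are onto, the operator is a pair of differential operators of $A$. So $\gr^N\Diff_{B/k}$ embeds in $\Gamma^NT\times\Gamma^NT$.

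The components of positive index of the integrals of $E$ and $\delta$ constructed above map $A$ into $\fm$. So these integrals, acting on one factor and trivially on the other, are Hasse--Schmidt derivations of $B$. It follows that for $N\geq1$ the image of $\vartheta$ in degree $N$ is all of $\Gamma^NT\times\Gamma^NT$. Thus $\vartheta$ is surjective for $B$. But $\Der_k(B)=T\times T$ has rank $2$ on each component and needs four generators at the vertex, so it is not projective.
\end{example}

\subsection{Questions}

Corollary \ref{cor:small} holds in every dimension. Our proof that the small modification $\pi$ is trivial needs either a $\Q$-Cartier canonical class or fibres of dimension at most one.

\begin{question}
Does corollary \ref{cor:B} hold for all normal varieties? Does it hold if (a) is weakened to the generation of $\Diff_{A/k}$ by functions and components of Hasse--Schmidt derivations, with no condition on the order filtration?
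\end{question}

In example \ref{ex:zero} the base ring is not a field, and the closed points have residue characteristic zero.

\begin{question}
Can the condition on $\Q\otimes\Der_k(A)$ in theorem \ref{thm:A} be dropped when $A$ is of finite type over $\Z$? Can it be dropped when $k$ is a field of characteristic zero and $A$ is of finite type over $k$?
\end{question}

\end{document}
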